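\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}_b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Loewner PDE in infinite dimensions with resonances]
{Loewner PDE in infinite dimensions with resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32H02; Secondary 30C45, 32K05, 32M17, 46G20}

\begin{abstract}
In this paper, we solve the Loewner PDE on the unit ball of a complex Banach space $X$ without the condition $k_+(A)<2m(A)$. If $X$ is a separable Hilbert space, $\ell^p$ $(1\leq p<\infty)$ or $c_0$, then for every $A\in L(X)$ with $m(A)>0$ we obtain a biholomorphic solution with $Df(0,t)=e^{tA}$ whose Loewner range is $X$. The same holds in an arbitrary complex Banach space if the real parts of the spectrum of $A$ do not cover an interval $[a,2a]$. If $X$ is isomorphic to its square, we prove an Anders\'en--Lempert type theorem and deduce that a biholomorphic solution exists for every Herglotz vector field, with no normalization. We show by an example that this last statement fails in some complex Banach spaces.
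\end{abstract}

\keywords{Anders\'en--Lempert theorem, Herglotz vector field, Loewner PDE, Loewner range, resonance}

\maketitle

\section{Introduction}

Loewner theory on the unit ball of $\C^n$ relies on two facts which fail in infinite dimensions: bounded families of holomorphic mappings are normal, and univalent mappings are biholomorphic. There is also a spectral difference. A matrix has finitely many eigenvalues, so its resonances can be treated one at a time, whereas the spectrum of an operator may fill a region of the plane.

The Loewner PDE
\begin{equation}\label{PDE}
\frac{\partial f}{\partial t}(z,t)=Df(z,t)h(z,t),\quad \mbox{a.e. } t\geq 0,
\end{equation}
was studied on the unit ball of $\C^n$ by Pfaltzgraff \cite{Pf}, and solved there for $Dh(0,t)=I$ by Graham, Hamada and Kohr \cite{GHK}. For Banach spaces, see Poreda \cite{Po}, Graham, Hamada, Kohr and Kohr \cite{GHKK13}, and Hamada and Kohr \cite{HK}. Our starting point is the following theorem. The notation is collected in Section~\ref{prelim}.

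\begin{theorem}[{\cite[Proposition 4.5 and Theorem 5.4]{GHKK}}]\label{old}
Let $X$ be a separable reflexive complex Banach space and let $h$ be a Herglotz vector field with $Dh(0,t)=A$, where $k_+(A)<2m(A)$. Then $f(z,s)=\lim_{t\to\infty}e^{tA}v_{s,t}(z)$ is an $A$-normalized biholomorphic standard solution of \eqref{PDE}, and its Loewner range is $X$.
\end{theorem}

The condition $k_+(A)<2m(A)$ excludes resonances. In $\C^n$ it is not needed for existence. Arosio \cite{Ar} and Voda \cite{Vo} treated the resonant case, and Arosio, Bracci and Wold \cite{ABW} used the Anders\'en--Lempert theorem \cite{AL} to solve \eqref{PDE} for every Herglotz vector field (see \cite{GP} for recent extensions). Voda remarks that his method carries over to reflexive spaces if the spectra of the operators in the coefficient equations split at the imaginary axis. We know of no infinite dimensional result for a general $A$. Two questions arise.

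\begin{question}\label{Q1}
Let $Dh(0,t)=A$ with $m(A)>0$. Does \eqref{PDE} have an $A$-normalized biholomorphic solution with Loewner range $X$?
\end{question}

\begin{question}\label{Q2}
Does \eqref{PDE} have a biholomorphic solution for every Herglotz vector field?
\end{question}

In this paper, we prove the following.
\begin{enumerate}
\item[(a)] Question \ref{Q1} has a positive answer for \emph{every} such $A$ if $X$ is isomorphic to $c_0$ or to $\ell^p$, $1\leq p<\infty$. This includes the separable Hilbert space (Theorem \ref{main}).
\item[(b)] Question \ref{Q1} has a positive answer in \emph{every} complex Banach space if $\Re\sigma(A)$ contains no interval $[a,2a]$ (Theorem \ref{general}). This contains Theorem \ref{old}.
\item[(c)] Question \ref{Q2} has a positive answer if $X$ is isomorphic to $X\oplus X$ (Theorem \ref{square}). Examples are all infinite dimensional Hilbert spaces, $L^p[0,1]$ for $1\leq p\leq\infty$, and $C[0,1]$.
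\item[(d)] Question \ref{Q2} has a negative answer in general (Theorem \ref{counter}).
\end{enumerate}
Reflexivity is never used. Separability serves only to make the null set in \eqref{PDE} independent of $z$, and it cannot be omitted for that purpose (Remark \ref{null}). We do not settle Question \ref{Q1} outside the cases (a) and (b), although (c) gives its existence part for spaces isomorphic to their squares.

The normal forms used for (b) adapt those of Rosay and Rudin \cite{RR} and Arosio \cite{Ar}. The proof of (c) follows the plan of \cite{ABW}, once an infinite dimensional substitute for \cite{AL} is available. Statement (a) is a relative of Bedford's conjecture, settled in $\C^n$ by Bera and Verma \cite{BV}; we do not use their result. We replace germs by automorphisms with the same jets, as Forn{\ae}ss and Stens{\o}nes do in \cite{FS}, and we prove an approximation lemma in the spirit of Forn{\ae}ss and Wold \cite{FW}. The new device is specific to infinite dimensions. Approximate eigenvectors at the right edge of the essential spectrum of $A$ supply a copy of $X$ which serves as a free variable during any prescribed finite time. The space in (d) is of the kind used by Koszmider and Laustsen \cite{KL} to obtain few linear operators.

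\section{Preliminaries}\label{prelim}

Let $X$ be a complex Banach space. We write $\B_r$ for the open ball of radius $r$ about $0$, and $\B=\B_1$. A holomorphic mapping is univalent if it is injective, and biholomorphic if moreover its image is open and its inverse is holomorphic. Polynomials are continuous, and $\|P\|=\sup_{\B}\|P(z)\|$. For a sequence of mappings $F_n$ we put $F_{n,m}=F_{m-1}\circ\cdots\circ F_n$ and $F_{n,n}=\id$.

For $z\neq0$ let $T(z)=\{\ell_z\in X^*:\|\ell_z\|=1,\ \ell_z(z)=\|z\|\}$. For $A\in L(X)$ let
\begin{gather*}
m(A)=\inf\{\Re\ell_z(Az):\|z\|=1,\ \ell_z\in T(z)\},\\
k_-(A)=\min\Re\sigma(A),\qquad k_+(A)=\max\Re\sigma(A).
\end{gather*}
Since $\|e^{-tA}\|\leq e^{-m(A)t}$ for $t\geq0$, we have $m(A)\leq k_-(A)$. Let $\mathcal N(\B)$ be the set of holomorphic $h:\B\to X$ with $h(0)=0$ and $\Re\ell_z(h(z))>0$ for $z\in\B\setminus\{0\}$, $\ell_z\in T(z)$.

Let $\Aut(X)$ be the group of biholomorphic mappings of $X$ onto $X$ which, together with their inverses, are bounded on bounded sets. A family of entire mappings is called \emph{bounded} if it is uniformly bounded on each ball. For a family in $\Aut(X)$ we require this of the inverses too. By the Cauchy estimates, a bounded family is uniformly Lipschitz on each ball. We shall often use the inverse mapping theorem in the following form.

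\begin{lemma}\label{IF}
If $\phi:\B_r\to X$ is holomorphic and $\|D\phi-I\|\leq\theta<1$, then $\phi$ is biholomorphic, $\|\phi(z)-\phi(w)\|\geq(1-\theta)\|z-w\|$, and $\phi(\B_r)\supset\phi(0)+\B_{(1-\theta)r}$.
\end{lemma}

\begin{definition}
A mapping $h:\B\times[0,\infty)\to X$ is a \emph{Herglotz vector field} if
\begin{enumerate}
\item[(i)] $h(\cdot,t)\in\mathcal N(\B)$ for a.e. $t$;
\item[(ii)] $h(z,\cdot)$ is strongly measurable for each $z$;
\item[(iii)] $\|Dh(0,t)\|\leq\kappa(t)$ a.e., for some locally integrable $\kappa\geq1$.
\end{enumerate}
\end{definition}

Condition (iii) is automatic when $Dh(0,t)=A$.

\begin{definition}
A \emph{solution} of \eqref{PDE} is a locally bounded mapping $f:\B\times[0,\infty)\to X$ such that $f_t=f(\cdot,t)$ is holomorphic, $f_t(0)=0$, and for each $z$ the mapping $f(z,\cdot)$ is locally absolutely continuous and satisfies \eqref{PDE} outside a null set. It is \emph{standard} if this null set can be chosen independently of $z$. It is univalent (biholomorphic) if each $f_t$ is, and \emph{$A$-normalized} if $Df_t(0)=e^{tA}$. Its \emph{Loewner range} is $\bigcup_{t\geq0}f_t(\B)$.
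\end{definition}

In every complex Banach space, a mapping $h\in\mathcal N(\B)$ is bounded on $\B_r$, $r<1$, by $\|Dh(0)\|$ times a constant depending only on $r$ \cite[Lemma 2.4]{GHKK13}. Hence a Herglotz vector field satisfies, with $M=M(r)$,
\begin{equation}\label{hbound}
\|h(z,t)\|\leq M\kappa(t),\quad\|Dh(z,t)\|\leq M\kappa(t),\quad z\in\B_r,\ \mbox{a.e. }t.
\end{equation}
Put $\mu(s,t)=\int_s^t\kappa$ and $W_{s,t}(z)=\int_s^th(z,\tau)\,d\tau$. The next lemma is known for reflexive spaces and constant linear part (cf. \cite[Propositions 3.1 and 4.4]{GHKK}).

\begin{lemma}\label{ODE}
Let $h$ be a Herglotz vector field. The equation
\[
v_{s,t}(z)=z-\int_s^th(v_{s,\tau}(z),\tau)\,d\tau,\quad t\geq s\geq0,
\]
has a unique continuous solution. The mappings $v_{s,t}$ are biholomorphic on $\B$, $\|v_{s,t}(z)\|\leq\|z\|$, $v_{t,u}\circ v_{s,t}=v_{s,u}$, and on $\B_r$
\begin{equation}\label{euler}
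\|v_{s,t}-\id\|\leq M\mu(s,t),\quad\|v_{s,t}-\id+W_{s,t}\|\leq M^2\mu(s,t)^2.
\end{equation}
If $Dh(0,t)=A$, then $Dv_{s,t}(0)=e^{-(t-s)A}$. If also $k_-(A)>0$, then $v_{s,t}\to0$ uniformly on each $\B_r$, $r<1$, as $t\to\infty$.
\end{lemma}

\begin{proof}
If $u$ is a continuous curve in $\B$, approximation by step functions shows that $h(u(\tau),\tau)$ is strongly measurable. By \eqref{hbound}, Picard iteration gives unique local solutions, holomorphic in $z$. An indefinite Bochner integral is differentiable a.e. in any Banach space. So \cite[Lemma 1.3]{Ka} gives $\frac{d}{dt}\|v\|=-\Re\ell_v(h(v,t))\leq0$ a.e. for $z\neq0$. The solutions are therefore global, and \eqref{euler} follows from \eqref{hbound}. By \eqref{euler}, the Cauchy estimates and Lemma \ref{IF}, $v_{s,t}$ is biholomorphic on $\B_r$ when $\mu(s,t)$ is small. The semigroup property extends this to all $s\leq t$.

The formula for $Dv_{s,t}(0)$ follows by linearization. If $k_-(A)>0$, choose $T$ with $\|e^{-TA}\|\leq1/4$. The Schwarz--Pick lemma, applied to $\zeta\mapsto\ell(v_{s,s+T}(\zeta u))/\zeta$ for unit vectors $u\in X$ and $\ell\in X^*$, gives $\|v_{s,s+T}(z)\|\leq\frac{4r+1}{4+r}\|z\|$ on $\B_r$. This proves the last assertion.
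\end{proof}

\begin{lemma}\label{equiv}
Let $h$ be a Herglotz vector field.
\begin{enumerate}
\item[(i)] Let $f_t:\B\to X$ be holomorphic and bounded on each $\B_r$, $r<1$, with $f_t(0)=0$ and
\begin{equation}\label{FE}
f_s=f_t\circ v_{s,t},\quad 0\leq s\leq t.
\end{equation}
Then $f$ is a solution of \eqref{PDE}, bounded on each $\B_r\times[0,T]$. It is standard if $X$ is separable.
\item[(ii)] Every solution of \eqref{PDE} satisfies \eqref{FE}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{FE}, $f$ is bounded on $\B_r\times[0,T]$. By \eqref{euler} and the Cauchy estimates,
\begin{equation}\label{incr}
f_t(z)-f_s(z)=Df_t(z)W_{s,t}(z)+O(\mu(s,t)^2)
\end{equation}
uniformly for $z\in\B_r$ and $s\leq t\leq T$. Thus $f(z,\cdot)$ is locally absolutely continuous and $Df_t(z)$ is norm continuous in $t$. By \eqref{incr}, equation \eqref{PDE} holds at every common Lebesgue point of $\kappa$ and $h(z,\cdot)$. If $(z_j)$ is dense in $\B$, then by \eqref{hbound} almost every common Lebesgue point of $\kappa$ and all the $h(z_j,\cdot)$ is a Lebesgue point of every $h(z,\cdot)$.

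(ii) Given $T$, the solution is bounded on $\B_\rho\times[0,T]$ for some $\rho$. Integrating \eqref{PDE}, we get $\|f_t-f_s\|=O(\mu(s,t))$ on $\B_{\rho/2}$, hence $\|Df_t-Df_s\|=O(\mu(s,t))$ on $\B_{\rho/4}$. Integrating \eqref{PDE} again gives \eqref{incr} on $\B_{\rho/4}$. By \eqref{euler}, $\|f_t\circ v_{s,t}-f_s\|=O(\mu(s,t)^2)$ there. Subdividing $[s,t]$ shows that this difference vanishes, and the identity theorem gives \eqref{FE}.
\end{proof}

In particular, if $f$ is a biholomorphic solution with Loewner range $X$, then every solution has the form $\Phi\circ f_t$ with $\Phi$ entire.

\begin{remark}\label{null}
Let $X=\ell^2([0,\infty))$, with unit vectors $e_t$, and let $h(z,t)=z+z_t^2e_t$. This is a Herglotz vector field with $A=I$. For each $z$ we have $h(z,t)=z$ for all but countably many $t$, so $v_{s,t}(z)=e^{s-t}z$. By \eqref{FE}, every solution satisfies $\partial f/\partial t=Df_t(z)z$ for all $t>0$. A biholomorphic solution therefore violates \eqref{PDE} at $(e_t/2,t)$ for every $t>0$. So biholomorphic standard solutions need not exist in a nonseparable Hilbert space.
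\end{remark}

\section{Normal forms and solutions on the unit ball of a complex Banach space}

In this section $X$ is an arbitrary complex Banach space. We first pass to discrete time.

A \emph{contracting sequence} with linear part $\Lambda$ is a sequence of holomorphic mappings $F_n$, $n\geq0$, uniformly bounded on a ball about $0$, such that $F_n(0)=0$ and $DF_n(0)=\Lambda$, where $\Lambda$ is invertible and $\|\Lambda\|\leq1/4$. Then $\|F_n(z)\|\leq\|z\|/2$ on all small balls. We call the sequence \emph{full} if on such a ball $\B_\rho$ there are bounded biholomorphic mappings $g_n:\B_\rho\to X$ with
\[
g_n=g_{n+1}\circ F_n,\qquad\bigcup_ng_n(\B_\rho)=X.
\]
The union does not change if $\B_\rho$ is replaced by a smaller neighbourhood of $0$.

\begin{lemma}\label{discrete}
Let $Dh(0,t)=A$, $k_-(A)>0$ and $\|e^{-TA}\|\leq1/4$, where $T>0$. If the sequence $F_n=v_{nT,(n+1)T}$ is full, then \eqref{PDE} has an $A$-normalized biholomorphic solution with Loewner range $X$, bounded on each $\B_r\times[0,T']$. It is standard if $X$ is separable.
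\end{lemma}

\begin{proof}
On $\B_r$ put $f_t=g_m\circ v_{t,mT}$, where $m$ is so large that $v_{t,mT}(\B_r)\subset\B_\rho$. This does not depend on $m$. The mappings $f_t$ are biholomorphic on $\B$, bounded on each $\B_r$, satisfy \eqref{FE}, and their images cover $X$. After an affine change in the target, $f_0(0)=0$ and $Df_0(0)=I$. Then $Df_t(0)=e^{tA}$ by \eqref{FE}, and Lemma \ref{equiv} applies.
\end{proof}

\begin{lemma}\label{conj}
Let $(F_n)$ be a contracting sequence with linear part $\Lambda$, and let $2^k\geq\|\Lambda^{-1}\|+1$. Let $(G_n)$ be a bounded sequence in $\Aut(X)$ and $(H_n)$ a bounded sequence of entire mappings, all fixing $0$, with $DH_n(0)=I$ and
\begin{equation}\label{jets}
H_{n+1}\circ F_n-G_n\circ H_n=O(\|z\|^{k+1}).
\end{equation}
Put $\phi_{n,m}=G_{n,m}^{-1}\circ H_m\circ F_{n,m}$. There are $\rho_0,C>0$, depending only on $k$ and on the bounds for the three sequences, such that on $\B_{\rho_0}$
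\begin{equation}\label{phi}
\|D\phi_{n,m}(z)-I\|\leq\tfrac12,\quad\|\phi_{n,m+1}(z)-\phi_{n,m}(z)\|\leq C2^{n-m}\|z\|^{k+1}.
\end{equation}
If $(G_n)$ is full, so is $(F_n)$.
\end{lemma}

\begin{proof}
We have $DG_n(0)=\Lambda$, so the $G_n^{-1}$ are $2^k$-Lipschitz on a fixed ball $U$ about $0$. By \eqref{jets} and the Cauchy estimates, the second inequality holds for $m=n$ with some $C$, near $0$. Choose $\rho_0$ so that on $\B_{\rho_0}$ this holds, $\|F_n(z)\|\leq\|z\|/2$, and every point within $2C\|z\|^{k+1}$ of $H_n(z)$ lies in $U$.

We use induction on $m-n$. Let $m>n$ and $w=F_n(z)$. By the induction hypothesis, $\phi_{n+1,m}(w)$ and $\phi_{n+1,m+1}(w)$ are within $2C\|w\|^{k+1}$ of $H_{n+1}(w)$, so they lie in $U$. Since $\phi_{n,m}=G_n^{-1}\circ\phi_{n+1,m}\circ F_n$,
\[
\|\phi_{n,m+1}(z)-\phi_{n,m}(z)\|\leq2^k\,C2^{n+1-m}\,2^{-k-1}\|z\|^{k+1}=C2^{n-m}\|z\|^{k+1}.
\]
It follows that $\phi_{n,m}(z)=z+O(\|z\|^2)$ uniformly, and the first inequality holds after decreasing $\rho_0$.

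The limits $\phi_n=\lim_m\phi_{n,m}$ satisfy $\phi_{n+1}\circ F_n=G_n\circ\phi_n$ and $\|D\phi_n-I\|\leq1/2$. If the mappings $g_n$ show that $(G_n)$ is full, then by Lemma \ref{IF} the mappings $g_n\circ\phi_n$ do so for $(F_n)$.
\end{proof}

Now let $X=X_0\oplus\cdots\oplus X_q$, with the maximum norm. Put $E_i=X_i\oplus\cdots\oplus X_q$, and let $\pi_i$ be the projection onto $X_0\oplus\cdots\oplus X_i$. An entire mapping $G=(G^{(0)},\dots,G^{(q)})$ is \emph{triangular} if $G^{(0)}$ depends only on $z_0$ and
\begin{equation}\label{tri}
G^{(i)}(z)=M_i(z_0,\dots,z_{i-1})z_i+c_i(z_0,\dots,z_{i-1}),\quad1\leq i\leq q,
\end{equation}
with $M_i$ taking values in $L(X_i)$. The elements of $\Aut(X)$ which are triangular together with their inverses form a group, the group of \emph{triangular automorphisms}.

An invertible operator $\Lambda$ is \emph{adapted} if $\Lambda E_i=E_i$ for all $i$, $\|\Lambda\|\leq1/4$, and
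\begin{equation}\label{adapted}
\begin{aligned}
\|\pi_i\Lambda^{-1}\|\,\|\Lambda|_{E_{i+1}}\|\,\|\Lambda\|&\leq\tfrac12,&&0\leq i<q,\\
\|\pi_i\Lambda^{-1}\|\,\|\Lambda|_{E_i}\|^2&\leq\tfrac12,&&1\leq i\leq q.
\end{aligned}
\end{equation}
Consider the following property of $X_0$. It is trivial if $X_0=\{0\}$.
\begin{enumerate}
\item[(J)] For every $d\geq2$ and every bounded set of $d$-homogeneous polynomials $S:X_0\to X_0$, there is a bounded family in $\Aut(X_0)$ containing, for each $S$, a mapping $\id+S+O(\|z\|^{d+1})$.
\end{enumerate}

\begin{lemma}\label{normal}
Assume {\rm(J)}, let $k\geq1$, and let $(F_n)$ be a contracting sequence whose linear part $\Lambda$ is adapted. Then \eqref{jets} holds with a bounded sequence of triangular automorphisms $G_n$ and a bounded sequence of polynomials $H_n=\id+O(\|z\|^2)$. Their bounds depend only on $k$, on the decomposition, and on bounds for $(F_n)$ and $\|\Lambda^{-1}\|$.
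\end{lemma}

\begin{proof}
Let $P$ be a $d$-homogeneous polynomial, $d\geq2$, with symmetric form $\check P$. It is the sum of the $X_i$-components of the terms $\check P(z_{j_1},\dots,z_{j_d})$. Let $P''$ be the sum of those components for which some $j_l>i$, or $i\geq1$ and at least two of the $j_l$ equal $i$. Then $P\mapsto P''$ is a bounded projection whose kernel consists of the triangular polynomials.

Let $|P|_*$ be the largest of the norms of the following multilinear mappings: $\pi_i\check P$ with its first argument restricted to $E_{i+1}$ $(0\leq i<q)$, and $\pi_i\check P$ with its first two arguments restricted to $E_i$ $(1\leq i\leq q)$. This seminorm vanishes on triangular polynomials and dominates each component occurring in $P''$. So $|P|_*=|P''|_*$ is equivalent to $\|P''\|$. Put $\mathcal LP=\Lambda^{-1}\circ P\circ\Lambda$. Since $\pi_i\Lambda^{-1}=\pi_i\Lambda^{-1}\pi_i$, \eqref{adapted} gives $|\mathcal LP|_*\leq\frac12|P|_*$.

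A triangular $d$-homogeneous polynomial $S$, written as in \eqref{tri}, agrees to order $d$ with $\Phi_S-\id$ for a triangular automorphism $\Phi_S$. Indeed, take $\Phi_S^{(0)}$ from (J) and $\Phi_S^{(i)}=e^{M_i}z_i+c_i$ for $i\geq1$. Bounded sets of polynomials give bounded families of automorphisms.

Start with $G_n=\Lambda$ and $H_n=\id$. Suppose that
\[
H_{n+1}\circ F_n-G_n\circ H_n=R_n+O(\|z\|^{d+1}),
\]
with $(R_n)$ bounded and $d$-homogeneous. Replace $H_n$ by $H_n+U_n$ and $G_n$ by $G_n\circ\Phi_{S_n}$, where $U_n$ and $S_n$ are $d$-homogeneous. The term of degree $d$ disappears if
\[
S_n=\Lambda^{-1}R_n+\mathcal LU_{n+1}-U_n.
\]
Let $\mathcal KU=(\mathcal LU)''$ and $U_n=\sum_{j\geq0}\mathcal K^j(\Lambda^{-1}R_{n+j})''$. The series converges, $(U_n)$ is bounded, and $S_n''=0$. So $(S_n)$ is a bounded sequence of triangular polynomials. Induction on $d=2,\dots,k$ completes the proof.
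\end{proof}

\begin{lemma}\label{attract}
Let $\mathcal G$ be a bounded family of triangular automorphisms with $G(0)=0$ and $\|DG(0)\|\leq1/4$. Consider any collection of orbits $(G_{0,n}(z))_n$, with all $G_n\in\mathcal G$ and $z$ in a bounded set. If their $X_0$-components tend to $0$ uniformly, so do the orbits.
\end{lemma}

\begin{proof}
Suppose that the components of index less than $i$ tend to $0$ uniformly. In \eqref{tri} we have $\|M_i(0)\|\leq1/4$ and $c_i(0)=0$. So along the orbits $c_i\to0$ uniformly, and $\|M_i\|\leq1/2$ from a fixed time on. Up to that time the orbits are uniformly bounded. Hence the $i$-th components tend to $0$ uniformly.
\end{proof}

To verify \eqref{adapted} we shall use the following observation. Suppose that $\Lambda$ depends on $T$, preserves the $E_i$, and for each $\eps>0$ satisfies
\begin{equation}\label{rates}
\|\Lambda|_{E_i}\|\leq C_\eps e^{-(a_i-\eps)T},\quad\|\pi_i\Lambda^{-1}\|\leq C_\eps e^{(b_i+\eps)T},
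\end{equation}
where
\begin{equation}\label{gaps}
a_0>0,\qquad b_i<a_0+a_{i+1}\ \ (0\leq i<q),\qquad b_i<2a_i\ \ (1\leq i\leq q).
\end{equation}
Then $\Lambda$ is adapted for large $T$.

\begin{theorem}\label{general}
Let $X$ be a complex Banach space and let $h$ be a Herglotz vector field with $Dh(0,t)=A$. Assume that $k_-(A)>0$ and that $\Re\sigma(A)$ contains no interval $[a,2a]$, $a>0$. Then \eqref{PDE} has an $A$-normalized biholomorphic solution with Loewner range $X$, bounded on each $\B_r\times[0,T]$. It is standard if $X$ is separable.
\end{theorem}

\begin{proof}
Each component of the compact set $\Sigma=\Re\sigma(A)$ lies in an interval $(c,c')$ with $c,c'\notin\Sigma$ and $0<c<c'<2c$. Finitely many such intervals cover $\Sigma$. Their endpoints cut $\Sigma$ into compact sets $\Sigma_1<\cdots<\Sigma_q$ such that $a_i=\min\Sigma_i$ and $b_i=\max\Sigma_i$ satisfy $b_i<2a_i$. Let $X_1,\dots,X_q$ be the corresponding spectral subspaces of $A$, and put $X_0=\{0\}$, $a_0=a_1$, $b_0=0$.

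By the spectral radius formula, $\Lambda=e^{-TA}$ satisfies \eqref{rates}, and \eqref{gaps} holds. Fix $T$ so that $\Lambda$ is adapted and also has norm at most $1/4$ in the original norm. Apply Lemma \ref{normal} to $F_n=v_{nT,(n+1)T}$, with $k$ as in Lemma \ref{conj}. By Lemma \ref{attract}, all orbits of $(G_n)$ tend to $0$, so the mappings $G_{0,n}^{-1}$ show that $(G_n)$ is full. Lemmas \ref{conj} and \ref{discrete} finish the proof.
\end{proof}

\begin{remark}
The hypothesis on $\Re\sigma(A)$ holds if $\sigma(A)$ is countable, for example if $A$ is a scalar plus a compact operator. It also holds if $k_+(A)<2k_-(A)$. In that case we may take $q=1$. Then $G_n=\Lambda$, and $e^{-tA}f_t(z)=z+O(\|z\|^2)$ uniformly in $t$. In the setting of Theorem \ref{old} we have $\|v_{s,t}\|\leq C_re^{-m(A)(t-s)}$ on $\B_r$ \cite[Proposition 4.4]{GHKK}. Hence $f_s-e^{tA}v_{s,t}=(f_t-e^{tA})\circ v_{s,t}\to0$, and our solution is the one in Theorem \ref{old}.
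\end{remark}

\section{Automorphisms and solutions on the unit ball of a complex Banach space isomorphic to its square}

Throughout this section, $X$ is isomorphic to $X\oplus X$.

\begin{lemma}\label{shear}
Let $k\geq1$. To each polynomial $P:X\to X$ of degree at most $k$ with $P(0)=0$ one can assign $\Phi[P]\in\Aut(X)$, fixing $0$, so that:
\begin{enumerate}
\item[(i)] bounded sets of polynomials give bounded families of automorphisms;
\item[(ii)] $\|\Phi[P]-\id-P\|\leq C_k\|P\|^2$ on $\B$ if $\|P\|\leq1$;
\item[(iii)] $\Phi[P]=\id+P+O(\|z\|^{d+1})$ if $P$ is $d$-homogeneous, $d\geq2$.
\end{enumerate}
In particular, $X$ has property {\rm(J)}. Moreover, if holomorphic mappings $F$ fixing $0$ are uniformly bounded near $0$ and the operators $DF(0)^{-1}$ exist and are uniformly bounded, then the Taylor polynomials of degree $k$ of the $F$ are those of a bounded family in $\Aut(X)$.
\end{lemma}

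\begin{proof}
Identify $X$ with a direct sum of $k+2$ copies of a space $Y$. By multilinear expansion, $P$ is a sum of terms, each of which takes values in one summand and depends on at most $k$ of the variables. So for each term there is a variable $y$, different from the target variable $x$, on which it does not depend. In the coordinates $(x,y,w)$, where $w$ denotes the remaining variables, the term is $(Q(x,w),0,0)$.

For $\lambda\in\C$ consider the vector field
\[
V_\lambda=\bigl(\lambda Q(x+\lambda y,w),\,-Q(x+\lambda y,w),\,0\bigr).
\]
Its flow preserves $x+\lambda y$ and $w$, so the flow is $\id+tV_\lambda$. As a polynomial in $\lambda$, $V_\lambda$ has degree at most $k+1$, and the coefficient of $\lambda$ is $(Q,-D_xQ\,y,0)$. Hence
\[
(Q,0,0)=\frac1{k+2}\sum_{\lambda^{k+2}=1}\lambda^{-1}V_\lambda+\bigl(0,D_xQ(x,w)y,0\bigr).
\]
The last field has the flow $(x,e^{tD_xQ(x,w)}y,w)$.

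We have thus written $P$ as a sum of a fixed number of complete vector fields. They depend linearly and boundedly on $P$, and they are $d$-homogeneous if $P$ is. Let $\Phi[P]$ be the composition of their time-one mappings in a fixed order. The formulas for the flows give (i).

For $\|P\|=1$ and $z\in\B$, the mapping $\tau\mapsto\Phi[\tau P](z)$ is entire and uniformly bounded for $|\tau|\leq2$. At $\tau=0$ it has value $z$ and derivative $P(z)$. This gives (ii). If $P$ is $d$-homogeneous, then $\Phi[P](\tau z)=\tau\Phi[\tau^{d-1}P](z)$, so (iii) follows from (ii). For the last assertion, start with $DF(0)$ and correct the terms of degree $2,\dots,k$ successively by composing on the right with mappings as in (iii).
\end{proof}

The next result takes the place of the Anders\'en--Lempert theorem.

\begin{proposition}\label{ALprop}
Let $h$ be a Herglotz vector field, $s<t$, $r<1$ and $\eps>0$. There is $\Theta\in\Aut(X)$ such that $\|\Theta\circ v_{s,t}-\id\|\leq\eps$ on $\B_r$.
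\end{proposition}

\begin{proof}
Fix $r<r_1<r_2<r_3<1$, $M=M(r_3)$ and $\eta\in(0,1)$. Divide $[s,t]$ by points $s=t_0<\dots<t_n=t$ with $\mu(t_{j-1},t_j)=\delta=\mu(s,t)/n$, and put $W_j=W_{t_{j-1},t_j}$. Since $\|W_j\|\leq M\delta$ on $\B_{r_3}$, there is $k$, independent of $n$ and $j$, such that the Taylor polynomial $P_j$ of degree $k$ of $W_j$ satisfies $\|W_j-P_j\|\leq\eta\delta$ on $\B_{r_2}$. Also $\|P_j\|=O(\delta)$. For large $n$, the automorphisms $\Theta_j=\Phi[P_j]$ therefore satisfy
\[
\|\Theta_j-\id-W_j\|\leq2\eta\delta\quad\mbox{on }\B_{r_2}.
\]
Hence $\Theta_j$ is $(1+c\delta)$-Lipschitz on $\B_{r_1}$, where $c=(M+2)/(r_2-r_1)$.

Let $z\in\B_r$ and $z_j=v_{s,t_j}(z)\in\B_r$. By \eqref{hbound} and \eqref{euler}, for large $n$,
\[
\|\Theta_j(z_j)-z_{j-1}\|\leq2\eta\delta+2M^2\delta^2\leq3\eta\delta.
\]
Put $w_n=z_n$ and $w_{j-1}=\Theta_j(w_j)$. As long as $w_j\in\B_{r_1}$,
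\[
\|w_{j-1}-z_{j-1}\|\leq(1+c\delta)\|w_j-z_j\|+3\eta\delta.
\]
Choose $\eta$ so that $3\eta\mu(s,t)e^{c\mu(s,t)}<\min\{\eps,r_1-r\}$. Then all $w_j$ lie in $\B_{r_1}$ and $\|w_0-z\|\leq\eps$. Take $\Theta=\Theta_1\circ\cdots\circ\Theta_n$.
\end{proof}

The following lemma is a form of the push-out method (cf. \cite{ABW}, \cite{Wo}).

\begin{lemma}\label{push}
Let $F_n$ be biholomorphic mappings of $\B$ into $\B$ fixing $0$. Assume that for all $n$, $r<1$ and $\eps>0$ there are $m>n$ and $\Theta\in\Aut(X)$ with $\|\Theta\circ F_{n,m}-\id\|\leq\eps$ on $\B_r$. Then there are biholomorphic mappings $g_n:\B\to X$, bounded on each $\B_r$, with $g_n=g_{n+1}\circ F_n$.

If in addition $m$ and $\Theta$ can always be chosen so that $\Theta(\B_{1/2})$ contains a prescribed ball $\B_R$, then we can arrange that $\bigcup_ng_n(\B)=X$.
\end{lemma}

\begin{proof}
Put $r_j=1-2^{-j-3}$ and $\eps_j=4^{-j-4}$. We choose $0=n_0<n_1<\cdots$ and $\Theta_j\in\Aut(X)$ recursively. Write $\Psi_{i,j}=\Theta_i\circ\cdots\circ\Theta_{j-1}$ and $\Psi_{j,j}=\id$. These mappings are Lipschitz on $\B_2$, so we can choose $n_{j+1}$ and $\Theta_j$ with
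\[
\|\Psi_{i,j}\circ\Theta_j\circ F_{n_j,n_{j+1}}-\Psi_{i,j}\|\leq\eps_j\quad\mbox{on }\B_{r_j},\quad i\leq j.
\]
Under the additional assumption, we also require $\Psi_{0,j+1}(\B_{1/2})\supset\B_{j+1}$.

By the Schwarz lemma, $F_n(\B_r)\subset\B_r$. So $\chi_i=\lim_j\Psi_{i,j}\circ F_{n_i,n_j}$ exists uniformly on each $\B_r$, and $\|\chi_i-\id\|\leq\frac43\eps_i$ on $\B_{r_i}$. The Cauchy estimates give $\|D\chi_i-I\|\leq1/24$ on $\B_{r_{i-1}}$. By Lemma \ref{IF}, $\chi_i$ is biholomorphic there and its image contains $\B_{1/2}$.

Put $g_{n_i}=\Psi_{0,i}\circ\chi_i$. Then $g_{n_i}=g_{n_j}\circ F_{n_i,n_j}$ for $j\geq i$, so $g_{n_i}$ is biholomorphic on every $\B_{r_{j-1}}$, hence on $\B$. Its image contains $\Psi_{0,i}(\B_{1/2})$. The remaining $g_n$ are obtained by composition.
\end{proof}

\begin{theorem}\label{square}
Let $X$ be a complex Banach space isomorphic to $X\oplus X$, and let $h$ be any Herglotz vector field. Then \eqref{PDE} has a biholomorphic solution with $Df(0,0)=I$, bounded on each $\B_r\times[0,T]$. It is standard if $X$ is separable, and $A$-normalized if $Dh(0,t)=A$.
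\end{theorem}

\begin{proof}
By Proposition \ref{ALprop}, Lemma \ref{push} applies to $F_n=v_{n,n+1}$. Put $f_t=g_n\circ v_{t,n}$ for $n\geq t$, normalize by an affine mapping of $X$, and apply Lemma \ref{equiv}.
\end{proof}

\section{Existence of solutions with Loewner range $X$ on the unit ball of $\ell^p$ and $c_0$}

In this section $Y$ is $c_0$ or $\ell^p$, $1\leq p<\infty$, and $X$ is isomorphic to $Y$. We shall have to control bounds uniformly over families of sequences. The first lemma maps arbitrarily large balls into a basin of attraction, by mappings which need not be injective (cf. \cite{FW}).

\begin{lemma}\label{oka}
Let $\mathcal G\subset\Aut(Y)$ be bounded, and suppose that $\|G(z)\|\leq\|z\|/2$ on $\B_{2\rho}$ for $G\in\mathcal G$. For all $R\geq\rho$ and $\eps>0$ there are $n$ and a bounded family $\mathcal F$ of entire mappings fixing $0$ such that every sequence $(G_j)$ in $\mathcal G$ admits $\phi\in\mathcal F$ with
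\[
\|\phi-\id\|\leq\eps\ \mbox{ on }\B_{\rho/2},\qquad G_{0,n}\circ\phi(\B_R)\subset\B_\rho.
\]
\end{lemma}

\begin{proof}
Choose an integer $a\geq1$ such that all $G^{-1}$ are $2^a$-Lipschitz on $\B_{2\rho}$, and put $\theta=(3/2)^{1/a}$. For $R=\rho$ take $\phi=\id$ and $n=0$. It suffices to show that if the assertion holds for $R$ and all $\eps$, then it holds for $\theta R$.

Let $n$ and $\phi$ correspond to $R$ and $\eps/2$. The mapping $u=G_{0,n+m}\circ\phi$ is bounded by $2^{-m}\rho$ on $\B_R$. Its Taylor polynomial $P$ of degree $am$ satisfies
\[
\|u-P\|\leq2^{-m-am}\rho\ \mbox{ on }\B_{R/2},\qquad\|P\|\leq am(3/4)^m\rho\ \mbox{ on }\B_{\theta R}.
\]
Put $\phi'=G_{0,n+m}^{-1}\circ P$. For large $m$ we have $G_{0,n+m}\circ\phi'(\B_{\theta R})\subset\B_\rho$.

For $z\in\B_{R/2}$, induction on $l=0,\dots,m$ gives
\[
\|G_{0,n+m-l}\circ\phi'(z)-G_{0,n+m-l}\circ\phi(z)\|\leq2^{al-am-m}\rho,
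\]
because both points stay in $\B_{2\rho}$. The mappings $G_{0,n}^{-1}$ are Lipschitz on $\B_{2\rho}$ with a constant independent of $m$ and of the sequence. So $\|\phi'-\phi\|\leq\eps/2$ on $\B_{R/2}$ for some large $m$, independent of the sequence. For this $m$ the mappings $\phi'$ form a bounded family.
\end{proof}

With a free variable at our disposal, we can replace $\phi$ by an automorphism.

\begin{lemma}\label{stab}
Let $Z=X_0\oplus\cdots\oplus X_q$ with $X_0=X_1=Y$. Let $\mathcal G$ be a bounded family of triangular automorphisms of $Z$ with $G(0)=0$ and $\|DG(0)\|\leq1/4$. There is $\rho_1>0$ with the following property. For all $R,\eps>0$ there is a bounded family $\mathcal A\subset\Aut(Z)$ such that every sequence $(G_j)$ in $\mathcal G$ admits $\alpha\in\mathcal A$ with
\[
\|\alpha^{-1}-\id\|\leq\eps\ \mbox{ on }\B_{\rho_1},\qquad G_{0,m}\circ\alpha\to0\ \mbox{ on }\B_R\ \mbox{ as }m\to\infty.
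\]
The convergence is uniform with respect to the point and to the sequence.
\end{lemma}

\begin{proof}
The components $G^{(0)}$ satisfy the hypothesis of Lemma \ref{oka} for some $\rho$, and we may assume that $R\geq\rho$. Let $n$ and $\phi$ be given by that lemma for $R$ and a small $\eta>0$. Below, $C$ denotes constants depending only on $\rho$. By the Cauchy estimates and Lemma \ref{IF}, $\phi|_{\B_{\rho/3}}$ has an inverse $\psi$ on $\B_{\rho/4}$, and $\|D\psi-I\|\leq C\eta$.

Choose $\delta\in(0,\eta)$, independent of the sequence, such that
\begin{equation}\label{base}
G^{(0)}_{0,n}(\phi(z_0)+\delta z_1)\in\B_{2\rho},\quad z_0,z_1\in\B_R.
\end{equation}
Let $Q$ be a Taylor polynomial of $\psi$ with $\|Q-\psi\|\leq\eta\delta$ on $\B_{\rho/5}$. Its degree can be chosen independently of the sequence. Define
\[
\alpha(z)=\Bigl(u,\ \frac{Q(u)-z_0}{\delta},\ z_2,\dots,z_q\Bigr),\qquad u=\phi(z_0)+\delta z_1.
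\]
From $\alpha(z)$ we recover first $z_0$ and then $z_1$ by explicit formulas. So these mappings form a bounded family in $\Aut(Z)$.

If $\|z\|<\rho/12$, then $u\in\B_{\rho/5}$, $\|u-z_0\|\leq C\eta$, and
\[
\|\psi(u)-z_0-\delta z_1\|=\|\psi(u)-\psi(\phi(z_0))-\delta z_1\|\leq C\eta\delta.
\]
Hence $\|\alpha-\id\|\leq C\eta$ on $\B_{\rho/12}$. For small $\eta$, Lemma \ref{IF} gives $\alpha(\B_{\rho/24})\supset\B_{\rho/48}$, so $\|\alpha^{-1}-\id\|\leq\eps$ on $\B_{\rho_1}$ with $\rho_1=\rho/48$. By \eqref{base}, the $X_0$-components of the orbits of $\alpha(\B_R)$ tend to $0$ uniformly. Lemma \ref{attract} completes the proof.
\end{proof}

The free variable comes from a small perturbation of $A$.

\begin{lemma}\label{perturb}
Let $A\in L(X)$ with $k_-(A)>0$. There are $T>0$ with $\|e^{-TA}\|\leq1/4$, a space $Z=X_0\oplus\cdots\oplus X_q$ with $X_0=X_1=Y$, operators $A_\nu\in L(X)$ with $\|A_\nu-A\|\to0$, and isomorphisms $J_\nu:X\to Z$ with $\sup_\nu\|J_\nu^{\pm1}\|<\infty$, such that each $\Lambda_\nu=J_\nu e^{-TA_\nu}J_\nu^{-1}$ is adapted.
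\end{lemma}

\begin{proof}
Let $\lambda$ be a point of the Fredholm essential spectrum of $A$ with maximal real part $\tau$, and fix $\tau'\in(\tau,\tau+k_-(A))$. The part of $\sigma(A)$ in $\{\Re\zeta>\tau'\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. Let $\tau_2<\dots<\tau_q$ be their real parts and $X_2,\dots,X_q$ the corresponding spectral subspaces; if there are none, $q=1$. The complementary spectral subspace $X'$ has finite codimension, so it is isomorphic to $Y$. Also $k_+(A|_{X'})\leq\tau'$.

Since $\lambda$ is a boundary point of the essential spectrum, stability of the index shows that $A-\lambda$ is not semi-Fredholm. So it is not bounded below on any subspace of finite codimension. By \cite[Proposition 2.c.4]{LT}, for each $\nu$ there is an infinite dimensional closed subspace of $X'$ on which $\|A-\lambda\|\leq1/\nu$. By Pe{\l}czy\'nski's theorem \cite[Proposition 2.a.2]{LT}, it contains a subspace $V_\nu$ which is isomorphic to $Y$ and complemented in $X'$. The proof of that theorem gives isomorphism and projection constants independent of the subspace.

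Write $X'=U_\nu\oplus V_\nu$ and $V_\nu=V_\nu'\oplus V_\nu''$, with both halves isomorphic to $Y$. Then $U_\nu\oplus V'_\nu\cong U_\nu\oplus V_\nu\cong Y$, and all constants are independent of $\nu$. Let $J_\nu$ map $U_\nu\oplus V_\nu'$ onto $X_0$ and $V_\nu''$ onto $X_1$ by these isomorphisms, and let it be the identity on $X_2,\dots,X_q$. Let $\Pi_\nu$ be the projection onto $V_\nu''$ along the other summands, and put
\[
A_\nu=A-(A-\lambda)\Pi_\nu.
\]
Then $A_\nu\to A$, $A_\nu=\lambda$ on $V''_\nu$, and $A_\nu=A$ on $X_2,\dots,X_q$. Hence $\Lambda_\nu E_i=E_i$ for all $i$.

Put $a_0=k_-(A)$, $a_1=\tau$, $b_0=b_1=\tau'$, and $a_i=b_i=\tau_i$ for $i\geq2$. Then \eqref{gaps} holds, since $\tau'<\tau+k_-(A)\leq2\tau$. For $i\geq1$, $J_\nu^{-1}\pi_iJ_\nu$ is a spectral projection of $A$, and $\|\pi_0\Lambda_\nu^{-1}\|\leq\|\pi_1\Lambda_\nu^{-1}\|$. So \eqref{rates} holds for $\Lambda_\nu$ when $\nu\geq\nu(T,\eps)$, with constants independent of $T$ and $\nu$. Fix $\eps$ small, then $T$ large, and discard finitely many $\nu$.
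\end{proof}

The following theorem answers Question \ref{Q1} for these spaces.

\begin{theorem}\label{main}
Let $X$ be isomorphic to $c_0$ or to $\ell^p$, $1\leq p<\infty$. Let $h$ be a Herglotz vector field with $Dh(0,t)=A$, where $k_-(A)>0$ $($for instance, $m(A)>0)$. Then \eqref{PDE} has an $A$-normalized biholomorphic standard solution, bounded on each $\B_r\times[0,T]$, such that $\bigcup_{t\geq0}f_t(\B)=X$.
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{perturb}, and put $K=\sup_\nu\|J_\nu^{\pm1}\|$. Fix $k$ with $2^k\geq\|e^{TA}\|+1$ and $2^k\geq\|\Lambda_\nu^{-1}\|+1$ for all $\nu$. By Lemma \ref{shear}, there is a bounded sequence $(F_n)$ in $\Aut(X)$ such that $F_n$ and $v_{nT,(n+1)T}$ have the same Taylor polynomial of degree $k$. By Lemma \ref{conj} (with $H_n=\id$) and Lemma \ref{discrete}, it suffices to prove that $(F_n)$ is full. We shall verify both assumptions of Lemma \ref{push} on a small ball $\B_\rho$, rescaled to $\B$.

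Consider the bounded family in $\Aut(Z)$ given by
\[
F_n^\nu=J_\nu\circ e^{-TA_\nu}e^{TA}\circ F_n\circ J_\nu^{-1}.
\]
For each $\nu$ it is a contracting sequence with linear part $\Lambda_\nu$. Since $Y$ has property (J), Lemma \ref{normal} gives triangular automorphisms $G_n^\nu$ and mappings $H_n^\nu$ satisfying \eqref{jets}, bounded in both $n$ and $\nu$. By Lemma \ref{shear}, we may replace the $H_n^\nu$ by a bounded family in $\Aut(Z)$. The mappings
\[
\phi^\nu_{n,m}=(G^\nu_{n,m})^{-1}\circ H^\nu_m\circ F^\nu_{n,m}
\]
are then automorphisms. They satisfy \eqref{phi} with $\rho_0$ and $C$ independent of $\nu$. By Lemma \ref{IF}, their inverses are $2$-Lipschitz on $\B_{\rho_0/2}$.

Let $\rho_1$ be given by Lemma \ref{stab} for the family of all $G_n^\nu$, and put $\rho_2=\frac14\min\{\rho_0,\rho_1\}$. Choose $\rho\leq\rho_2/K$ so that $\|F_n(z)\|\leq\|z\|/2$ on $\B_\rho$.

Fix $n$, $R>0$ and $0<\eps<\rho_2/2$. We choose $l$, $R'$ and $m$ in turn, all independent of $\nu$. By \eqref{phi}, there is $l>n$ such that $\|\phi^\nu_{n,m}-\phi^\nu_{n,l}\|\leq\eps$ on $\B_{\rho_2}$ for all $m\geq l$. There is $R'$ with $\phi^\nu_{n,l}(J_\nu\B_R)\subset\B_{R'}$. Let $\alpha^\nu$ be given by Lemma \ref{stab} for $R'$, $\eps$ and the sequence $(G^\nu_j)_{j\geq n}$. Then there is $m\geq l$ such that
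\begin{equation}\label{inside}
(H_m^\nu)^{-1}\circ G^\nu_{n,m}\circ\alpha^\nu(\B_{R'})\subset\B_{\rho/(2K)}\subset J_\nu\B_{\rho/2}.
\end{equation}
Put
\[
\Theta^\nu=(\phi^\nu_{n,l})^{-1}\circ(\alpha^\nu)^{-1}\circ(G^\nu_{n,m})^{-1}\circ H^\nu_m.
\]
By \eqref{inside}, $\Theta^\nu(J_\nu\B_{\rho/2})\supset J_\nu\B_R$. Moreover,
\[
\Theta^\nu\circ F^\nu_{n,m}=(\phi^\nu_{n,l})^{-1}\circ(\alpha^\nu)^{-1}\circ\phi^\nu_{n,m}.
\]
For $z\in\B_{\rho_2}$, the points $(\alpha^\nu)^{-1}(\phi^\nu_{n,m}(z))$ and $\phi^\nu_{n,l}(z)$ lie in $\B_{2\rho_2}$, at distance at most $2\eps$. Hence $\|\Theta^\nu\circ F^\nu_{n,m}-\id\|\leq4\eps$ on $\B_{\rho_2}$.

Only now do we let $\nu\to\infty$. The family $(\Theta^\nu)$ is bounded, hence uniformly Lipschitz on balls, and $J_\nu^{-1}\circ F^\nu_{n,m}\circ J_\nu\to F_{n,m}$ uniformly on balls. For large $\nu$, the automorphism $\Theta=J_\nu^{-1}\circ\Theta^\nu\circ J_\nu$ therefore satisfies
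\[
\|\Theta\circ F_{n,m}-\id\|\leq5K\eps\ \mbox{ on }\B_\rho,\qquad\Theta(\B_{\rho/2})\supset\B_R.
\]
By Lemma \ref{push}, the sequence $(F_n)$ is full.
\end{proof}

\section{Nonexistence of solutions on the unit ball of a complex Banach space with few polynomials}

In this section we show that Theorem \ref{square} needs some hypothesis on $X$. Let $\mathcal M=(\{0\}\cup\{1/j:j\geq1\})\times[0,1]$, a compact metric space. Call $\{1/j\}\times[0,1]$ its $j$-th \emph{level}, and let $\Gamma$ be the union of the levels. Two ordered pairs are \emph{disjoint} if they have no coordinate in common, in either position. We write $\mathfrak c$ for the cardinality of the continuum.

\begin{lemma}\label{family}
There is a family $\mathcal S$ of countably infinite subsets of $\Gamma$, which converge in $\mathcal M$ to pairwise distinct limits, such that:
\begin{enumerate}
\item[(i)] every uncountable family $\Delta$ of disjoint pairs $(\gamma,\delta)\in\Gamma^2$, $\gamma\neq\delta$, contains distinct pairs $(\gamma_n,\delta_n)$, $n\geq1$, such that $\{\gamma_n\}\in\mathcal S$ and $\{\delta_n\}$ has finite intersection with each member of $\mathcal S$;
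\item[(ii)] every dense subset of $\Gamma$ contains a member of $\mathcal S$ with exactly one point on each level.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a countable set of disjoint pairs in $\Gamma^2$ \emph{rich} if its accumulation points in $\mathcal M^2$ include $\mathfrak c$ disjoint pairs $(x,y)$ with $x\neq y$. List all rich sets and all countable dense subsets of $\Gamma$ as $D_\xi$, $\xi<\mathfrak c$. At step $\xi$ we mark at most two points of $\mathcal M$, so fewer than $\mathfrak c$ points have been marked before.

If $D_\xi$ is rich, choose distinct $(\gamma_n,\delta_n)\in D_\xi$ converging to $(x,y)$, where $x\neq y$ are unmarked. Put $\{\gamma_n\}$ into $\mathcal S$, and mark $x$ and $y$. If $D_\xi$ is dense in $\Gamma$, choose an unmarked $x\in\mathcal M\setminus\Gamma$ and points $\gamma_j\in D_\xi$ on the $j$-th level with $\gamma_j\to x$. Put $\{\gamma_j\}$ into $\mathcal S$, and mark $x$. The members of $\mathcal S$ have distinct limits, and none converges to one of the points $y$.

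It remains to see that a countable dense subset of $\Delta$ is rich. An open box $U\times V$ containing uncountably many elements of $\Delta$ contains two elements of $\Delta$ which are condensation points of $\Delta$. Their four coordinates are distinct. So the box contains the closures of two smaller such boxes whose four sides have disjoint closures. Iterating with diameters tending to $0$, we obtain $\mathfrak c$ disjoint accumulation points.
\end{proof}

Let $X$ be the closed span in $\ell^\infty(\Gamma)$ of the unit vectors $e_\gamma$ and the indicator functions $1_S$, $S\in\mathcal S$. Distinct members of $\mathcal S$ have finite intersection, so $X$ is an algebra. Each $z\in X$ has a limit $z(S)$ along each $S\in\mathcal S$. Thus $X=C_0(K)$ for the scattered locally compact space $K=\Gamma\cup\mathcal S$, and $X^*=\ell^1(K)$.

Such a space has the Dunford--Pettis property and contains no copy of $\ell^1$. Hence every scalar polynomial on $X$ is weakly uniformly continuous on bounded sets \cite[Chapter 2]{Di}. So for a polynomial $P:X\to X$, $\eps>0$ and $\delta\in\Gamma$, there is a finite set $C(\delta)\subset K$ such that
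\begin{equation}\label{finite}
|P(z)(\delta)-P(w)(\delta)|\leq\eps\quad\mbox{if }z,w\in\overline\B\mbox{ agree on }C(\delta).
\end{equation}
For a finite $C\subset K$, let $\widehat C\subset\Gamma$ be the union of $C\cap\Gamma$ and of the members of $\mathcal S$ which belong to $C$. This set is countable.

\begin{lemma}\label{rigid}
If $P:X\to X$ is a polynomial with $P(0)=0$, then $P(e_\gamma)\in\C e_\gamma$ for all but countably many $\gamma$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$ and uncountably many pairs $(\gamma,\delta)$, with distinct first coordinates, such that $\gamma\neq\delta$ and $|P(e_\gamma)(\delta)|>2\eps$. By \eqref{finite} with $w=0$, we have $\gamma\in C(\delta)$. So each point occurs in finitely many pairs. By the $\Delta$-system lemma, we may pass to an uncountable family of disjoint pairs such that any two of the sets $C(\delta)$ intersect in a fixed set $R$, and such that $\gamma\notin\widehat R$.

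Take $(\gamma_n,\delta_n)$ as in Lemma \ref{family}(i), and let $S=\{\gamma_n\}$. Since $\gamma_m\in C(\delta_m)\setminus R$, we have $\gamma_m\notin C(\delta_n)$ for $n\neq m$. Also $S\notin R$, so $S$ belongs to at most one $C(\delta_n)$. For all other $n$, the functions $1_S$ and $e_{\gamma_n}$ agree on $C(\delta_n)$, and so $|P(1_S)(\delta_n)|>\eps$. But every element of $X$ tends to $0$ along $(\delta_n)$, because the generators do. This is a contradiction.
\end{proof}

Let $a=1/j$ and $b=(-1)^j/j$ on the $j$-th level. Both functions extend continuously to $\mathcal M$, so multiplication by them preserves $X$.

\begin{theorem}\label{counter}
The mapping $h(z,t)=(a+e^{-t})z+bz^2$ is a Herglotz vector field on the unit ball of $X$, and \eqref{PDE} has no univalent solution with $Df(0,0)$ invertible. In particular, it has no biholomorphic solution.
\end{theorem}

\begin{proof}
For $z\in\B$ we have $h(z,t)=gz$, where $g=a+e^{-t}+bz$ is bounded and $\Re g\geq e^{-t}$. Thus $\|z-\tau gz\|\leq(1-\tau e^{-t}+O(\tau^2))\|z\|$ as $\tau\to0^+$. This gives $\Re\ell_z(h(z,t))\geq e^{-t}\|z\|$, so $h$ is a Herglotz vector field. For $\gamma$ on the $j$-th level, direct integration gives
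\[
v_{0,t}(\zeta e_\gamma)=\frac{\lambda(t)\zeta}{1+\beta(t)\zeta}\,e_\gamma,\quad
\lambda(t)=e^{-t/j-1+e^{-t}},\quad\beta(t)=\frac{(-1)^j}{j}\int_0^t\lambda.
\]

Suppose that $f$ is a solution as in the statement. We may assume that $Df_0(0)=I$, and \eqref{FE} holds by Lemma \ref{equiv}. Apply Lemma \ref{rigid} to all homogeneous terms of $f_0,f_1,f_2,\dots$. We obtain $\Gamma^*\subset\Gamma$, with countable complement, such that $f_n(\zeta e_\gamma)=\varphi_{n,\gamma}(\zeta)e_\gamma$ for $\gamma\in\Gamma^*$. The functions $\varphi_{n,\gamma}$ are univalent on the unit disc. By Bieberbach's inequality, $c_n=\varphi_{n,\gamma}''(0)/(2\varphi_{n,\gamma}'(0))$ satisfies $|c_n|\leq2$.

By \eqref{FE}, $c_0=-\beta(n)+\lambda(n)c_n$. Letting $n\to\infty$, we find that the quadratic term $P$ of $f_0$ satisfies
\begin{equation}\label{forced}
P(e_\gamma)(\gamma)=(-1)^{j+1}\theta_j,\qquad\theta_j=\frac1j\int_0^\infty\lambda\geq\frac1e,
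\end{equation}
for all $\gamma\in\Gamma^*$ on the $j$-th level.

Take the sets $C(\gamma)$ of \eqref{finite} for $P$ and $\eps=1/4$. Let $O_1,O_2,\dots$ be a base of nonempty open subsets of $\Gamma$. By the $\Delta$-system lemma, there are uncountable sets $\Delta_i\subset O_i\cap\Gamma^*$ such that any two of the $C(\gamma)$, $\gamma\in\Delta_i$, intersect in a fixed set $R_i$. Choose distinct $\gamma_i\in\Delta_i$ recursively so that
\[
\gamma_i\notin\bigcup_{l\geq1}\widehat R_l\cup\bigcup_{l<i}\widehat{C(\gamma_l)},\qquad\gamma_l\notin C(\gamma_i)\ \mbox{ for }l<i.
\]
This is possible. The first condition excludes countably many points. The second excludes finitely many, because $\gamma_l\notin R_i$.

The set $D=\{\gamma_i\}$ is dense, so it contains some $S\in\mathcal S$ with exactly one point on each level. We have $S\notin C(\gamma_i)$ for all $i$, since otherwise $S\cap D$ would be finite. Hence $1_S$ and $e_\gamma$ agree on $C(\gamma)$ for each $\gamma\in S$. By \eqref{finite} and \eqref{forced}, the real part of $P(1_S)$ alternates in sign along $S$ and has modulus at least $1/e-1/4$. So $P(1_S)$ has no limit along $S$. This contradicts $P(1_S)\in X$.
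\end{proof}

\begin{remark}
In this example $X$ is nonseparable and $m(Dh(0,t))=e^{-t}\to0$. It therefore does not decide Question \ref{Q1} for general Banach spaces, nor Question \ref{Q2} for separable ones.
\end{remark}

\end{document}
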